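\documentclass[onecolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Combinatorial storage capacity of localized retrieval states in rate-based autoassociative networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An autoassociative network with short-range connections can retrieve a memory as a localized bump of activity. Roudi and Treves derived the onset of localization at zero load, and suggested that bumps retrieving different patterns could be combined. We prove that they can, in a ring of $N$ saturating units with $C$ symmetric random connections per unit and only global inhibition. At a small positive load $p/C$, every sequence of $n$ stored patterns is retrieved by a stable state with $n$ bumps, for all $n$ up to order $N/(C\ln^2C)$. The network therefore has at least $p^n$ retrieval states. The condition on the input-output function is an explicit coexistence criterion, which for concave functions is weaker than the instability of uniform retrieval. Saturation and quenched disorder both matter: separated bumps are unstable with threshold-linear units, and also in the zero-load field equations for saturating units.
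\end{abstract}

\maketitle

The number $p$ of patterns that a Hebbian network can retrieve is set by the number $C$ of connections per unit, however large the number $N$ of units may be. In the neocortex $N$ exceeds $C$ by many orders of magnitude, and most connections are local. Such a network could profit from its size if different regions were able to retrieve different memories at the same time. Whether they can is not obvious, because there are no walls between the regions and all of them compete through inhibition.

Several studies have addressed retrieval with metric connectivity. Roudi and Treves \cite{RT04,RT06} derived field equations for rate units. At zero load they obtained the connectivity width below which uniform retrieval turns into a bump, and at positive load they found numerically that the capacity stays proportional to $C$. They concluded Ref.~\cite{RT06} by suggesting that locally retrieved patterns might form combinatorially many composite memories. Later work treated bumps of binary units \cite{KK} and the joint coding of position and identity \cite{RT08}. Blocks retrieving a pattern and its negative were found in $\pm1$ networks by simulation and an approximate theory \cite{Dom}. In neural fields, on the other hand, several bumps are known to require oscillating couplings or some other stabilizing mechanism \cite{Laing,Trap}. The closest rigorous results are those of Bovier, Gayrard and Picco \cite{BGP} on the Kac--Hopfield chain. They show, for $p/C\to0$, that a typical equilibrium configuration changes pattern at most once over lengths much smaller than $C^2$.

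Here we prove the existence of stable localized retrieval at extensive load, in the finite random network and without a signal-to-noise approximation. The proof covers a wider range of saturation levels than the formula of Ref.~\cite{RT06}. It also establishes the composite memories, with bumps as short as a constant times $C\ln^2C$. The mechanism is the pinning of each edge of each bump by fluctuations of the retrieved pattern. That disorder can pin a bump or an interface is an old idea \cite{IM,TS,COPV}, and our description of local phases follows the approach used for Kac models \cite{BGP,COPV}. The new step is to show that pinning overcomes the competition between bumps, for all combinations of patterns at once.

Place $N$ units, with rates $v_i$, on a ring. The pattern entries $\eta_i^\mu$, $\mu=1,\dots,p$, are independent, equal to 1 with probability $a<1/2$ and to 0 otherwise. Let $\xi_i\in\mathbb R^p$ have components $\xi_i^\mu=\eta_i^\mu/a-1$, and put $T_0=(1-a)/a$ and $\lambda=(1-a)^2/a$. The weights are
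\begin{equation}
J_{ij}=\frac{\chi_{ij}}{C}\,\xi_i\cdot\xi_j,\qquad
{\rm Prob}(\chi_{ij}=1)=\wp_{ij}\equiv C\sum_x\varphi_{x-i}\varphi_{x-j}\quad(i\ne j).
\end{equation}
The $\chi_{ij}=\chi_{ji}\in\{0,1\}$ are independent, and $\chi_{ii}=0$. The profile $\varphi_x\propto\phi(x/\sigma)$ has unit sum, where $\phi$ is a fixed bounded even density on $[-1,1]$, nonincreasing on $[0,1]$. A Gaussian cut off at any fixed number of standard deviations is an example. The width $\sigma$ is an integer, and $C/\sigma$ is fixed, with $\wp_{ij}\le1$.

The input-output function $F$ vanishes for $h\le0$ and has Lipschitz constant $g$. For $h>0$ it has a continuous positive derivative, and it saturates at $\varepsilon$, with $\int_0^\infty(\varepsilon-F)\,dh<\infty$. As in Ref.~\cite{RT06}, inhibition is a single threshold $\theta$ that holds the mean activity at $a$:
\begin{equation}
\dot v_i=-v_i+F\big((Jv)_i-\theta\big),\qquad \sum_iv_i=aN.
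\label{dyn}
\end{equation}
This dynamics decreases the energy \cite{Hop}
\begin{equation}
E(v)=\sum_iU(v_i)-\tfrac12\,v\cdot Jv,\qquad U(v)=\int_0^vF^{-1}(f)\,df .
\end{equation}
We call a state \emph{stable} if it is a local minimum of $E$ at mean activity $a$. Such a state is a fixed point of Eq.~(\ref{dyn}), with $\theta$ as Lagrange multiplier.

Retrieval and silence have equal energy at the threshold given by the Maxwell construction \cite{LP},
\begin{equation}
\theta_0=\sup_{0<f\le\varepsilon}\left[\frac{\lambda f}{2}-\frac{U(f)}{f}\right].
\end{equation}
We assume that the supremum is attained at a single rate $f_*$, and that
\begin{equation}
\theta_0>0,\qquad f_*>1,\qquad \lambda F'(h_*)<1,\qquad\text{where } h_*=\lambda f_*-\theta_0 .
\label{crit}
\end{equation}
Then $w(f)=U(f)+\theta_0f-\lambda f^2/2$ is nonnegative and vanishes only at $0$ and $f_*$, and $F(h_*)=f_*$. Our main result is the following.

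\medskip\noindent{\bf Theorem.} \emph{Assume Eq.~(\ref{crit}). For every $\delta>0$ there is $\alpha>0$, and for every $A\ge2$ there is $\gamma>0$, with the following property. Let $p\le\alpha C$ and $C^2\le N\le C^A$. With probability tending to one as $C\to\infty$, for all
\begin{equation}
1\le n\le\frac{\gamma N}{C\ln^2C}
\label{nmax}
\end{equation}
and all $p^n$ sequences $(\mu_1,\dots,\mu_n)$, there is a stable state with
\begin{equation}
\frac nN\sum_{i\in S_j}\big|v_i-f_*\eta_i^{\mu_j}\,{\bf 1}(i\in B_j)\big|\le\delta,\qquad j=1,\dots,n.
\label{goal}
\end{equation}
Here $S_1,\dots,S_n$ divide the ring into equal arcs, and $B_j$ is the central fraction $1/f_*$ of $S_j$.}
\medskip

Even the case $n=1$ goes beyond Ref.~\cite{RT06}. The critical width derived there exists only if $\lambda F'(F^{-1}(1))>1$, that is, $w''(1)<0$. Suppose that $F$ is concave above threshold and that $\lambda F'(0^+)>1$. Then $\theta_0>0$, and $w'$ is convex and positive at $0$. It follows that $f_*$ is unique and $w''(f_*)>0$, so Eq.~(\ref{crit}) reduces to $f_*>1$. Since $w''$ is nondecreasing, this is implied by $w''(1)<0$. For the function $F(h)=\varepsilon\tanh(gh/\varepsilon)$, $h>0$, of Ref.~\cite{RT06}, the two conditions are
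\begin{equation}
\lambda g>-\varepsilon^2\ln(1-\varepsilon^{-2})\quad\text{(here)},\qquad
\lambda g>\frac1{1-\varepsilon^{-2}}\quad\text{(instability of uniform retrieval)}.
\end{equation}
For the values $a=0.2$ and $g=0.5$ used there, they give $\varepsilon\gtrsim1.25$ and $\varepsilon\gtrsim1.63$ respectively.

The proof rests on five statements, (A) to (E). The first two show that a state of low energy consists of stretches of silence or of pure retrieval, separated by thin walls. The third shows that walls a distance of order $C\ln C$ apart barely interact. The last two show that disorder provides a well for a wall near any prescribed position.

We write $c$ for positive constants and $\omega(t)$ for increasing functions that vanish as $t\to0$. Both may change from line to line, but depend only on $a$, $F$, $\phi$ and $C/\sigma$. The parameters are chosen in the order: $\delta$ small, $\delta'\ll\delta$, $R_1$ large, $R\gg R_1$, $\alpha$ small, and finally $C$ large. It suffices to obtain Eq.~(\ref{goal}) with $c\delta$ on the right. Brackets denote averages over the disorder.

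Until the last step we drop the constraint on the mean activity. We work with $H=E+\theta\sum_iv_i$ on $[0,\varepsilon]^N$, where $|\theta-\theta_0|\le\alpha^{1/4}$. Define the vector of local overlaps $q_x(v)=\sum_i\varphi_{x-i}\xi_iv_i$, and the dilution noise $W_{ij}=J_{ij}-\wp_{ij}\,\xi_i\cdot\xi_j/C$. Then $H=\sum_xe_x$ exactly, with
\begin{equation}
e_x(v)=\sum_i\varphi_{x-i}\Big[U(v_i)+\theta v_i-\tfrac12v_i(Wv)_i\Big]-\tfrac12|q_x(v)|^2 .
\end{equation}
The density $e_x$ involves only units within $3\sigma$ of $x$. For an interval $L$ we put $H_L=\sum_{x\in L}e_x$.

There are $p+1$ \emph{phases} $s$. Silence has rates $u^0=0$ and overlap vector $m^0=0$. Pattern $\mu$ has rates $u^\mu=f_*\eta^\mu$, and its overlap vector $m^\mu$ is $(1-a)f_*$ times the $\mu$th unit vector. Note that $u_i^s=F(\xi_i\cdot m^s-\theta_0)$ in all cases. The local distance from a phase is
\begin{equation}
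d_x^s(v)=\sum_i\varphi_{x-i}|v_i-u_i^s|,\qquad d_x(v)=\min_sd_x^s(v).
\end{equation}
These distances change by at most $c/\sigma$ when $x$ changes by one.

Let $\Psi(h)=\int_0^hF$. Outside an event of probability smaller than any power of $1/C$, the following hold for all $x$, all $\mu$, and all sets $T\subset[x-\sigma,x+\sigma]$ with $|T|\le t\sigma$, $t\le1$:
\begin{gather}
\Big\|\sum_{|i-x|\le4\sigma}\xi_i\xi_i^{\top}\Big\|\le c\sigma,\qquad
\Big\|\sum_i\varphi_{x-i}\eta_i^\mu\xi_i\xi_i^{\top}\Big\|\le\lambda+\alpha^{1/3},\qquad
\Big\|\sum_{i\in T}\xi_i\xi_i^{\top}\Big\|\le c\sigma\Big(\alpha+t\ln\frac et\Big),\label{cov}\\
\sup_{|m|\le c}\Big|\sum_i\varphi_{x-i}\Psi(\xi_i\cdot m-\theta_0)-\langle\Psi(\xi\cdot m-\theta_0)\rangle\Big|\le\alpha^{1/3},\qquad
|q_x(u^\mu)-m^\mu|\le\alpha^{1/3},\qquad \|W\|\le\alpha^{1/3}.\label{lln}
\end{gather}
Equation~(\ref{cov}) and the bound on $q_x$ are the usual net and Bernstein estimates for independent subgaussian vectors \cite{Ver}, with a union bound over $T$. For the supremum, use a net of mesh $\sqrt\alpha$, which has $(c/\sqrt\alpha)^p$ points. At each point the sum is subgaussian with variance parameter $c/\sigma$, and it is $c$-Lipschitz in $m$ by Eq.~(\ref{cov}). The error is therefore at most $c\sqrt{\alpha\ln(1/\alpha)}$.

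For $W$ we use Corollary 3.12 and Remark 3.13 of Ref.~\cite{BvH}. They state that a symmetric $N\times N$ matrix with independent centered entries bounded by $b_*$, whose variances sum to at most $b^2$ in each row, has norm above $cb+t$ with probability at most $Ne^{-t^2/(cb_*^2)}$. Given the patterns, the off-diagonal part of $W$ has $b^2\le c\alpha$ by Eq.~(\ref{cov}), and $b_*\le C^{-0.4}$ by Hoeffding's inequality. The diagonal is at most $c\alpha$ in size.

Hoeffding's inequality also gives, uniformly in the indices,
\begin{equation}
\sum_i\varphi_{x-i}\eta_i^\mu\to a,\qquad
\sum_i\varphi_{x-i}\eta_i^\mu\eta_i^\nu\to a^2\quad(\mu\ne\nu),\qquad
\frac1C\sum_j\chi_{ij}\eta_j^\mu\to a.
\label{counts}
\end{equation}
In particular $d_x^s+d_x^{s'}\ge af_*/2\gg\delta$ for $s\ne s'$. We assume Eqs.~(\ref{cov})--(\ref{counts}) from now on. All energies are bounded by a power of $C$, so the exceptional event is negligible in averages too.

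\medskip\noindent(A) \emph{There is a nondecreasing function $\kappa\ge0$, positive on $(0,\infty)$ and independent of $\alpha$ and $C$, such that
\begin{equation}
\kappa(d_x(v))-\beta\le e_x(v)\le\omega(d_x(v))+\beta
\label{well}
\end{equation}
for all $v$ and $x$, with $\beta=c\alpha^{1/4}$. At $\theta=\theta_0$ one may replace $\beta$ by $c\alpha^{1/3}$.}
\medskip

It is enough to take $\theta=\theta_0$. Consider first $G(m)=\frac12|m|^2-\langle\Psi(\xi\cdot m-\theta_0)\rangle$. Put $f=F(\xi\cdot m-\theta_0)$ and $q=\langle\xi f\rangle$. Since $\Psi(h)=hF(h)-U(F(h))$,
\begin{equation}
G(m)=\tfrac12|m-q|^2+\langle w(f)\rangle+\tfrac12\big(\lambda\langle f^2\rangle-|q|^2\big).
\label{G}
\end{equation}
We bound the last term with a kernel that Friedgut used for intersecting families \cite{Fri}. Expand $f$ in products of distinct $\xi^\mu$, and let $P_k$ be the mean square of the part of degree $k$, so that $|q|^2=T_0P_1$. With $\rho=1/T_0<1$, the kernel $\prod_\mu(1-\rho^2\xi^\mu\xi'^\mu)$ is nonnegative. Averaging it against $f(\xi)f(\xi')\ge0$, for independent $\xi$ and $\xi'$, gives $\sum_k(-\rho)^kP_k\ge0$. Hence
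\begin{equation}
\lambda\langle f^2\rangle-|q|^2=\lambda\Big(P_0-\rho P_1+\sum_{k\ge2}P_k\Big)\ge\lambda(1-\rho^2)\sum_{k\ge2}P_k ,
\end{equation}
and all three terms in Eq.~(\ref{G}) are nonnegative.

Next, $\min_s|m-m^s|\le\omega(G(m))$ for bounded $m$, uniformly in $p$. This is a statement of Friedgut--Kalai--Naor type \cite{FKN}, and follows by compactness. Take a sequence with $G\to0$, along which $p$ may vary. Then $m-q\to0$, and in mean square $f$ approaches both the set $\{0,f_*\}$ and the affine function $\langle f\rangle+\xi\cdot q/T_0$. Order the components of $q$ by size and pass to a subsequence. The affine function converges in law to a constant, plus a series in the $\xi^\mu$, plus an independent Gaussian carrying the remaining variance.

A sum of independent variables that takes at most two values has at most one nonconstant term, and that term cannot be Gaussian. Thus $f$ approaches $0$, $f_*\eta^\mu$, $f_*$ or $f_*(1-\eta^\mu)$. The last two are excluded, because they give $\lambda\langle f^2\rangle-|q|^2\to\lambda f_*^2$ and $\lambda(1-2a)f_*^2$. The first two give $|m-m^s|\to0$.

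Now take any $v$ and put $m=q_x(v)$, which is bounded by Eq.~(\ref{cov}). Strong convexity of $U$ gives $U(v_i)+\Psi(h)-v_ih\ge(v_i-F(h))^2/2g$. Writing $-\frac12|m|^2=\frac12|m|^2-m\cdot q_x$ and using Eq.~(\ref{lln}),
\begin{equation}
e_x(v)+c\alpha^{1/3}\ge G(m)+\frac1{2g}\sum_i\varphi_{x-i}\big(v_i-F(\xi_i\cdot m-\theta_0)\big)^2 .
\end{equation}
If the left side equals $\tau$, then $m$ is within $\omega(\tau)$ of some $m^s$, and Eq.~(\ref{cov}) gives $d_x^s\le\omega(\tau)$. This is the lower bound. The upper bound follows from $|e_x(u^s)|\le c\alpha^{1/3}$, the uniform continuity of $U$, and $|q_x(v)-q_x(u^s)|^2\le c\,d_x^s$. This proves (A).

One consequence will be used repeatedly. Call $x$ a \emph{defect of size $t$} if $d_x\ge t$. Then $d_{x'}\ge t/2$ for $|x'-x|\le t\sigma/c$. These sites contribute at least $\sigma\kappa_1(t)$ to the sum of the nonnegative terms $e_{x'}+\beta$, where $\kappa_1(t)=t\kappa(t/2)/c$.

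We now prescribe where each phase should be. A \emph{layout}, on the ring or on an interval, is a set of walls with a phase $s(x)$ on each stretch between them. Each wall separates a pattern from silence, and walls are at least $10r$ apart, where $r=R\sigma$. A state is \emph{admissible} for the layout if
\begin{equation}
d_x^{s(x)}(v)\le\delta\quad\text{for every $x$ at distance at least $r$ from all walls.}
\label{adm}
\end{equation}
On an interval $L$ the energy is $H_L$, and only $x\in L$ are constrained. Replacing any $v_i$ by $u_i^{s(i)}$ preserves admissibility.

Call $z$ an \emph{$s$-point} of $v$ if $d_x^s(v)\le\delta'$ for all $|x-z|\le3\sigma$. Let $Y_L^\nu$ be the minimum of $H_L$ over states for which the left end of $L$ is a $\nu$-point and the right end is a $0$-point. For a wall with pattern $\mu$ on its left we shall need
\begin{equation}
Y_{L'}^\mu\le Y_L^\nu+\sigma^{0.9}\qquad\text{for all patterns }\nu.
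\label{Y}
\end{equation}
Here $L$ and $L'$ range over intervals within $4r$ of the wall, with ends on a fixed grid of step $\sigma$, and of equal length between $9\sigma$ and $2R_1\sigma$. For the opposite orientation we use the mirror image of this condition.

\medskip\noindent(B) \emph{Let $v$ be admissible, with energy within $\sigma^{2/3}$ of the minimum for its layout. Then $d_x^{s(x)}<\delta/2$ at distance at least $2r$ from all walls and ends. If the layout is on the ring and Eq.~(\ref{Y}) holds at each wall, the walls can be moved by at most $3r$ each so that $v$ satisfies all of Eq.~(\ref{adm}) strictly.}
\medskip

Overwriting $v$ by $u_i^{s(i)}$ on an interval $L$ of length $R_1\sigma$ shows that $H_L(v)\le c\sigma+\beta|L|$. A grid point that is not an $s$-point for any $s$ has a defect of size $\delta'$ within $3\sigma$, since the phases are separated and the distances vary slowly. If all grid points of $L$ were of this kind, then $H_L(v)\ge R_1\sigma\kappa_1(\delta')/c-\beta|L|$. This is impossible for $R_1$ large and $\beta R_1$ small. So any $R_1$ consecutive grid points include an $s$-point for some $s$.

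Let $x$ be at least $2r$ from all walls and ends. There are $s(x)$-points on both sides of it, within $2R_1\sigma$. Overwrite $v$ by $u^{s(x)}$ between them. By Eq.~(\ref{well}) this costs at most $c\sigma[\omega(\delta')+\beta R_1]$. If $d_x^{s(x)}\ge\delta/2$, it also saves $\sigma\kappa_1(\delta/2)$, which is much larger. This proves the first claim.

For a wall at $y$ with $\mu$ on its left, choose on the grid a $\mu$-point $z_-$ and a $0$-point $z_+$, at distances between $2r$ and $3r$ from $y$. Let $z''$ be the first $0$-point of the grid after $z_-$. Let $z'$ be the last grid point not beyond $z''-9\sigma$ that is a $\nu$-point for some $\nu$. Then $\nu\ne0$, and $L=[z',z'']$ has length at most $2R_1\sigma$ and satisfies $H_L(v)\ge Y_L^\nu$.

Let $L'$ be the translate of $L$ that starts at the grid point nearest to $y$. Overwrite $v$ by $u^\mu$ from $z_-$ up to $L'$, by the minimizer defining $Y_{L'}^\mu$ on $L'$, and by zero from there to $z_+$. The new state is admissible. By Eqs.~(\ref{well}) and (\ref{Y}), the change costs at most $c\sigma[\omega(\delta')+\beta R]+\sigma^{0.9}$, and it saves $\sigma\kappa_1(\delta/2)$ if $[z_-,z']$ or $[z'',z_+]$ contains a defect of size $\delta/2$. So there is no such defect. By slow variation, $d_x^\mu<\delta/2$ on $[z_-,z']$ and $d_x^0<\delta/2$ on $[z'',z_+]$. Moving the wall to $z'$ proves (B).

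Errors of order $\sigma$ are too large for what follows, because the wells that hold the walls have depth of order $\sqrt{\sigma\ln C}$ only. We therefore need a much sharper form of locality. Put $\ell=A_1\sigma\lceil\ln C\rceil$, with $A_1$ a large integer depending on $A$. Let $\bar u^s$ be an admissible minimizer on the ring with phase $s$ and no walls.

\medskip\noindent(C) \emph{Every minimizer for a layout equals $\bar u^{s(i)}_i$, to within $N^{-3}$, at all units $i$ at least $2\ell/3$ from the walls and ends. Suppose that a wall between two given phases moves within $[-\ell-2r,\ell+2r]$, and that $(-3\ell,3\ell)$ contains no other wall or end. Then the change in the minimum energy is independent of the rest of the layout, up to $O(N^{-2})$.}
\medskip

Where $d^s\le\delta$, the overlaps satisfy $|q_x-m^s|^2\le c(\delta+\beta)$. Since $(Jv)_i=\sum_x\varphi_{x-i}\,\xi_i\cdot q_x+(Wv)_i$, Eqs.~(\ref{cov}) and (\ref{lln}) give
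\begin{equation}
\sum_{|i-x|\le\sigma}\big((Jv)_i-\xi_i\cdot m^s\big)^2\le c\sigma(\delta+\beta)
\label{fields}
\end{equation}
whenever $d^s\le\delta$ within $2\sigma$ of $x$.

Let $L$ be a stretch of phase $s$ at least $3r$ from the walls and ends. By (B) the constraints are slack there, so both the minimizer $v$ and $v'=\bar u^s$ solve $v_i=F((Jv)_i-\theta)$ on $L$. Thus $v-v'=DJ(v-v')$ on $L$, where $D$ is diagonal and $D_i\in[0,g]$ is a difference quotient of $F$ (or zero if the two fields coincide). Let $M$ be the restriction of $D^{1/2}JD^{1/2}$ to $L$. The Cauchy--Schwarz inequality, applied at each $x$, gives
\begin{equation}
\|M\|\le\max_x\Big\|\sum_{i\in L}\varphi_{x-i}D_i\,\xi_i\xi_i^{\top}\Big\|+g\|W\| .
\end{equation}

By Eq.~(\ref{fields}), both fields are within $(\delta+\beta)^{1/4}$ of $\xi_i\cdot m^s$, except at $c\sigma(\delta+\beta)^{1/2}$ units of each window. Moreover $\xi_i\cdot m^s-\theta_0$ equals $h_*$ if $u_i^s=f_*$, and is at most $-\theta_0$ otherwise. Away from the exceptional units, therefore, $D_i\le F'(h_*)+\omega(\delta+\beta)$ in the first case and $D_i=0$ in the second. The last two bounds of Eq.~(\ref{cov}) now give
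\begin{equation}
\|M\|\le\lambda F'(h_*)+\omega(\delta+\beta)<1 .
\end{equation}
The vector $\zeta=D^{1/2}J(v-v')$ on $L$ satisfies $\zeta_i=(M^k\zeta)_i$ at distance more than $2k\sigma$ from the ends of $L$, because $J$ has range $2\sigma$. There $|v_i-v_i'|\le c\sqrt N\|M\|^k$, which proves the first claim for $A_1$ large.

For the second claim, take two layouts, one with the wall at $y$ and one with the wall at $y'$. Their minimizers agree to $2N^{-3}$ near $\pm2\ell$, where the constraints are slack. We can therefore exchange their parts inside $[-2\ell,2\ell]$, and obtain admissible states for the layouts with $y$ and $y'$ exchanged. The sum of the two energies changes by $O(N^{-2})$, since near the cuts the fields and $U'(v_i)$ are at most $c\sqrt\sigma$ in size, by Eq.~(\ref{fields}). The reverse exchange gives the opposite inequality, and (C) follows.

\medskip\noindent(D) \emph{Let $Z$ be $Y_L^\nu$, or the minimum of $H_L$ over the admissible states of a fixed set of layouts on $L$, with $|L|\ge9\sigma$. Then
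\begin{equation}
{\rm Var}\,Z\le c|L|,\qquad \big\langle(\langle Z\rangle-Z)_+^4\big\rangle\le c|L|^2 .
\label{conc}
\end{equation}}

Let $Z^{(k)}$ be the value of $Z$ after resampling the $k$th of the independent variables $\xi_i$, $\chi_{ij}$. Let $V$ be $\sum_k(Z^{(k)}-Z)_+^2$, averaged over the resampling. The Efron--Stein inequality and Theorem 2 of Ref.~\cite{BBLM} bound the two quantities in Eq.~(\ref{conc}) by $\langle V\rangle$ and $c\langle V^2\rangle$. It is thus enough to show that $V\le c|L|$ under Eqs.~(\ref{cov}) and (\ref{lln}).

The quadratic part of $H_L$ has a matrix $J^L_{ij}=k_{ij}\,\xi_i\cdot\xi_j$ of range $2\sigma$ and norm at most $c$, where $|k_{ij}|\le c/\sigma$ and $k_{ij}$ does not depend on the patterns. Let $v$ be a minimizer. When $\xi_i$ becomes $\xi_i'$, reset $v_i$ to the new value of $u_i^s$, where $s$ is the only phase whose constraints involve $i$ (take $s=0$ if there is none). All constraints remain satisfied, so
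\begin{equation}
Z^{(i)}-Z\le c+\varepsilon|(J^Lv)_i|+\varepsilon\Big|\xi_i'\cdot\sum_{j\ne i}k_{ij}v_j\xi_j\Big| .
\end{equation}
The last sum is a vector of norm at most $c$, by Eq.~(\ref{cov}), and it is independent of $\xi_i'$. Hence the units contribute at most $c|L|$ to $V$. Resampling $\chi_{ij}$ changes $Z$ by at most $\varepsilon^2|\xi_i\cdot\xi_j|/C$, and the squares of these changes sum to at most $c\alpha|L|$. This proves (D).

We can now find the wells. A \emph{slot} is a translate of $[-4\ell,4\ell]$. Let $Z(y)$ be its minimum energy with a single wall at $y$, pattern $\mu$ on the left and silence on the right. Put
\begin{equation}
Z_k=\min_{|y-k\ell|\le2r}Z(y),\qquad k=-1,0,1 .
\end{equation}
The slot is a \emph{trap} for $\mu$ if Eq.~(\ref{Y}) holds throughout it, on the grid through its center, and
\begin{equation}
\min(Z_{-1},Z_1)\ge Z_0+\sqrt\ell .
\label{trap}
\end{equation}

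\noindent(E) \emph{There is a nonrandom $\theta$, with $|\theta-\theta_0|\le\alpha^{1/4}$, for which a slot is a trap with probability bounded away from zero as $C\to\infty$.}
\medskip

For a given length of $L$, all the $Y_L^\nu$ have the same law. By Eq.~(\ref{conc}), each falls $\sigma^{0.9}/2$ below its mean with probability $O(\sigma^{-1.6})$, and exceeds its mean by that much with probability $O(\sigma^{-0.8})$. We need the first bound for $O(p\ln C)$ variables and the second for $O(\ln C)$. So Eq.~(\ref{Y}) holds with probability tending to one.

For $\theta=\theta_0+t$, statement (A) at $\theta_0$ and the constraints (\ref{adm}) give
\begin{equation}
\big|Z(y)-t\,af_*(4\ell+y)\big|\le c(\alpha^{1/3}+\delta|t|)\ell+cr .
\end{equation}
Thus $\langle Z_0-Z_{-1}\rangle$ has opposite signs at $t=\pm\alpha^{1/4}$, and by continuity we can choose $\theta$ to make it vanish. By symmetry the same $\theta$ serves for every slot, pattern and orientation. Translation invariance shows that $Z_1-Z_0$ has the law of $Z_0-Z_{-1}$ computed on $[-5\ell,3\ell]$. By (C), it follows that $\langle Z_1-Z_0\rangle=o(1)$ as well.

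It remains to show that fluctuations create a well. Let $I_-=[-\ell+4r,-4r]$ and $I_+=[4r,\ell-4r]$. Change the probability $a_i$ of $\eta_i^\mu=1$ to $a+t$ on $I_-$ and to $a-t$ on $I_+$, where now $0\le t\le Q/\sqrt\ell$ and $Q$ is a large constant. The density of the new law with respect to the old one has second moment at most $e^{cQ^2}$. Hence Eqs.~(\ref{cov})--(\ref{counts}) still fail only with negligible probability, and the proof of (D) applies, with constants independent of $Q$. Under the new law,
\begin{equation}
\frac{d\langle Z_k\rangle}{dt}=\sum_{i\in I_-}\Delta_i-\sum_{i\in I_+}\Delta_i,\qquad
\Delta_i=\frac{\langle(1-\eta_i^\mu)(Z_k^{[i]}-Z_k)\rangle}{1-a_i}=-\frac{\langle\eta_i^\mu(Z_k^{[i]}-Z_k)\rangle}{a_i},
\label{russo}
\end{equation}
where $Z_k^{[i]}$ is the value after flipping $\eta_i^\mu$.

For each $k$, each of $I_\pm$ lies in a single phase $s$, at least $2r$ from the wall. Take a minimizer $v$, flip $\eta_i^\mu$, and reset $v_i$ to the new $u_i^s$. The only part of the energy that changes is $U(v_i)-((Jv)_i-\theta)v_i$. Before the flip, $v_i$ and $(Jv)_i$ are close, on average over $i$, to $u_i^s$ and $\xi_i\cdot m^s$, by Eqs.~(\ref{adm}) and (\ref{fields}). The flip changes the field by $\pm(aC)^{-1}\sum_j\chi_{ij}\xi_j^\mu v_j$. By Eqs.~(\ref{counts}) and (\ref{adm}) this is within $c\delta$ of the change in $\xi_i\cdot m^s$, so the same closeness holds after the flip.

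At these reference values, and at $\theta_0$, the changing part of the energy is $-\Delta^s\eta_i^\mu$, with $\Delta^\mu=\Psi(h_*)=\lambda f_*^2/2$ and $\Delta^0=0$. Therefore
\begin{equation}
Z_k^{[i]}-Z_k\le-\Delta^s(1-2\eta_i^\mu)+\epsilon_i,\qquad \epsilon_i\ge0,\qquad \sum_{i\in I_\pm}\epsilon_i\le\ell\,\omega(\delta+\beta).
\end{equation}
Inserted in the two expressions for $\Delta_i$, this one inequality gives both an upper and a lower bound: $|\Delta_i+\Delta^s|\le c\langle\epsilon_i\rangle$.

For $k=-1$ both intervals are silent. For $k=1$ both are in phase $\mu$, and their contributions to Eq.~(\ref{russo}) cancel to leading order. For $k=0$ only $I_-$ is in phase $\mu$. Integrating up to $t=Q/\sqrt\ell$, we find
\begin{equation}
\langle Z_{\pm1}-Z_0\rangle\ge\tfrac14\lambda f_*^2\,Q\sqrt\ell .
\end{equation}
The variances are at most $c\ell$. For $Q$ large, Eq.~(\ref{trap}) thus has probability at least $1/2$ under the new law. By the Cauchy--Schwarz inequality it has probability at least $e^{-cQ^2}/4$ under the original one, which proves (E).

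We now assemble the composite states. Put slots around the ring, with centers $9\ell$ apart. They involve disjoint sets of units and connections, so they are independent. By (E) and a union bound, with probability tending to one every arc of length $\Lambda=A_2C\ln^2C$ contains a trap for every pattern and both orientations, where $A_2$ is a large constant. The rest of the argument is deterministic, and so applies to all sequences at once. Choose $\gamma$ in Eq.~(\ref{nmax}) so that $\Lambda\le\delta N/n$.

Given $(\mu_1,\dots,\mu_n)$, select near each end of each $B_j$ a trap for $\mu_j$ with the appropriate orientation. Allow one wall in each, at any position $|y|\le\ell+2r$ from its center. Let $\mathcal K$ be the union of the admissible sets of all these layouts, and let $H_*$ be the minimum of $H$ on $\mathcal K$. Moving the walls one at a time and using (C), the minimum energy with walls at $y_1,\dots,y_{2n}$ is
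\begin{equation}
\text{const}+\sum_{j=1}^{2n}Z^{j}(y_j)+o(1),
\label{add}
\end{equation}
where $Z^{j}$ is the function $Z(y)$ of the $j$th trap. Let $v^*$ equal $\bar u^{s}$ outside the central halves of the traps. Inside each central half, let it equal a minimizer of the slot problem at the best allowed wall position. By the exchange argument of (C), $v^*\in\mathcal K$ and $H(v^*)=H_*+o(1)$.

Next we restore the constraint on the mean activity. The total activity of $v^*$ is $af_*$ times the total length of the bumps, up to $c\delta N$. It is therefore below $aN$ if all traps are selected a distance $c'\delta N/n$ inside the $B_j$, for a large enough constant $c'$, and above $aN$ if they are selected that far outside. Pass from one selection to the other by moving one wall at a time to the next suitable trap. Each step changes $v^*$ on at most $c\Lambda$ units, so some selection has $|\sum_iv_i^*-aN|\le c\Lambda$. Fix that selection.

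At least $N/c$ units lie inside the bumps, outside the selected traps, and have rates close to $f_*$. At these units $\partial H/\partial v_i=0$, $U''\le c$, and the constraints are slack. A common shift of their rates by $O(\Lambda/N)$ makes the mean activity exactly $a$. It costs an energy $O(\Lambda^2/N)=O(\ln^4C)$, since $\|J\|\le c$ and $N\ge C^2$.

Let $\hat v$ minimize $H$ over the states of the compact set $\mathcal K$ with mean activity $a$. We have just shown that $H(\hat v)\le H_*+o(\sqrt\ell)$. Now consider any $v\in\mathcal K$ with $H(v)\le H_*+\sqrt\ell/2$. By Eqs.~(\ref{trap}) and (\ref{add}), all its walls have $|y_j|<\ell-2r$. By (B), it satisfies the constraints strictly for a layout with $|y_j|<\ell+r$, which is still allowed. So $v$ is an interior point of $\mathcal K$, relative to $[0,\varepsilon]^N$.

In particular $\hat v$ is interior. Since $H-E$ is constant at fixed mean activity, $\hat v$ is stable. Equation~(\ref{goal}) follows from Eq.~(\ref{adm}), and the theorem is proved. The argument also shows that $\hat v$ is surrounded by an energy barrier of order at least $\sqrt{C\ln C}$: a trajectory of Eq.~(\ref{dyn}) that starts in $\mathcal K$ below $H_*+\sqrt\ell/2$ never leaves it.

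The conclusion changes without saturation. \emph{With threshold-linear units, a fixed point with $\theta>0$ whose active units split into two unconnected groups is never stable.} This holds for any symmetric $J$, and hence at any load and in any dimension. It follows from the homogeneity that underlies the theory of permitted sets \cite{HSS}. Write $v=v^{(1)}+v^{(2)}$, with total activities $X_1$ and $X_2$. As $U(v)=v^2/2g$, the fixed-point equations give $E(v^{(k)})=-\theta X_k/2$. Transferring activity $t$ between the groups then lowers the energy:
\begin{equation}
E\big((1+t/X_1)v^{(1)}+(1-t/X_2)v^{(2)}\big)=E(v)-\frac{\theta t^2}{2}\Big(\frac1{X_1}+\frac1{X_2}\Big).
\end{equation}

It also changes without disorder. Let $C\to\infty$ at zero load, with all lengths fixed in units of $\sigma$. A bump then has rates $f({\bf r})\eta^\mu$, where $f=F(h-\theta)$, $h=\lambda K*f$ and $K=\phi*\phi$. \emph{In this field limit, in any dimension, two bumps with bounded supports further apart than the range of $K$ are never stable.}

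To see this, put $D=F'(h-\theta)$ on the set $f>0$. The second variation of the energy of one bump along $D^{1/2}\psi$ is proportional to $(\psi,(1-\mathcal T)\psi)$, with $\mathcal T=\lambda D^{1/2}KD^{1/2}$. The translation mode $\psi=D^{1/2}\partial_1h$ satisfies $\mathcal T\psi=\psi$, and takes both signs on each connected component of that set. If 1 were the largest eigenvalue of $\mathcal T$, then $|\psi|$ would also be an eigenfunction, because $K\ge0$, and so would the positive part of $\psi$. Since $K>0$ near the origin, that part would be positive on a whole component, which is a contradiction. Each bump therefore has a direction of negative curvature. The two directions do not interact, and some combination of them conserves the total activity.

These results confirm the suggestion of Ref.~\cite{RT06} for saturating units on a ring, and explain why the zero-load field equations do not show it. The coupling between the two edges of a bump falls off exponentially with its length, whereas the pinning energy, relative to the energy of an edge, falls off only as a power of $C$. Bumps of order $\ln^2C$ connection ranges long are therefore held in place however large $C$ is. At $p=\lfloor\alpha C\rfloor$ the number $\mathcal N$ of distinct stable retrieval states satisfies
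\begin{equation}
\ln\mathcal N\ge(\gamma-o(1))\,\frac{N}{C\ln C},
\end{equation}
in place of the $O(C)$ memories of uniform or single-bump retrieval. A ring has room for only $O(N/C)$ bumps separated by the connection range, so the number of bumps in Eq.~(\ref{nmax}) is optimal up to a factor of order $\ln^2C$.

The load $\alpha$ given by the proof is independent of $N$ and $n$, but it is small and we have not computed it. The theorem thus does not replace the numerical estimates of the critical load in Ref.~\cite{RT06}, nor does it determine how degraded a cue may be. Asymmetric connections and strictly binary units are not covered. For the cortex, the main remaining question is the two-dimensional sheet, where the edge of a bump is a line and pinning must also balance its curvature.

\end{document}
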